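\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Chv\'atal-type theorems for perfect matchings and tight Hamilton cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chv\'atal determined which degree sequences force a Hamilton cycle in a graph. We prove asymptotic analogues of his theorem in every uniformity. For all $1\le t<k$ we characterise the monotone lower bounds on $t$-degrees that force a perfect matching in a $k$-graph; for $t=1$ these are the vertex degree sequences. We deduce explicit P\'osa-type strengthenings of the minimum $t$-degree threshold for all $t$ and $k$, and find the optimal one when $t\ge k/2$. We also characterise, by a single linear programme, the codegree sequences that force a tight Hamilton cycle.
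\end{abstract}

\maketitle

\section{Introduction}

A \emph{perfect matching} in a $k$-uniform hypergraph (or $k$-graph) is a set of disjoint edges covering all the vertices. A \emph{tight Hamilton cycle} is a cyclic ordering of the vertices in which any $k$ consecutive vertices form an edge. The most studied sufficient conditions for these structures concern the \emph{degree} $\deg(S)$ of a $t$-set $S$, which is the number of edges containing $S$. For $t=k-1$ this is called the \emph{codegree}. Throughout, $1\le t<k$ and
\[
r:=k-t,\qquad \theta:=1-(1-1/k)^{r}.
\]
R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs} proved that minimum codegree $(1/2+o(1))n$ forces a tight Hamilton cycle. For perfect matchings the minimum degree problem is now solved for every $t$.

\begin{thm}\label{thm:dirac}
If $k\mid n$, then the minimum $t$-degree threshold for a perfect matching in an $n$-vertex $k$-graph is $(\max\{1/2,\theta\}+o(1))\binom nr$.
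\end{thm}

Pikhurko \cite{pik} proved this for $t\ge k/2$, and H\`an, Person and Schacht \cite{hps} for $(k,t)=(3,1)$. The general case follows from the work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{afhrrs} and the recent proofs of Feige's conjecture \cite{fu,ling,nw}. See \cite{ms} for an exposition and \cite{hlwy} for exact thresholds.

For graphs one can say much more. Let $d_1\le\dots\le d_n$ be the degree sequence. P\'osa \cite{posa} showed that a Hamilton cycle is forced even if the sequence starts at $2$ and rises steadily to $n/2$. Chv\'atal \cite{chv} showed that it suffices to have $d_i>i$ or $d_{n-i}\ge n-i$ for each $i<n/2$. Moreover, any sequence violating his condition lies pointwise below the degree sequence of a non-Hamiltonian graph.

For hypergraphs, Sch\"ulke \cite{schulke} proved that a $3$-graph on $[n]$ with $\deg(\{i,j\})\ge\min\{i,j,n/2\}+\gamma n$ has a tight Hamilton cycle, and asked for a characterisation of the pair degree matrices that force one. Zhang \cite{zhang} recently gave a Chv\'atal-type sufficient condition on codegrees, which extends Sch\"ulke's theorem to all $k$. Bowtell and Hyde \cite{bh} obtained vertex degree sequences that force a perfect matching in a $3$-graph. They asked how low such sequences can start, how many vertices can lie below the threshold, and what happens for other $k$ and $t$. To our knowledge, no condition of this kind for $k\ge3$ has been shown to be necessary as well as sufficient. We give such conditions for both structures.

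All our $k$-graphs have vertex set $[n]$. A \emph{$t$-array} is a symmetric function $D:[n]^t\to[0,\infty)$ that is non-decreasing in each coordinate. We write $S+\gamma n$ for the tuple obtained from $S$ by replacing each entry $v$ with $\min\{v+\lceil\gamma n\rceil,n\}$. A \emph{weighting} is a non-decreasing function $w:[n]\to\mathbb R$ with $\sum_v w(v)<0$, and $w(S)$ is the sum of $w$ over the entries of $S$. For a $t$-set $S$ let $p(S):=r!\deg(S)/n^r$. Finally, put
\[
\pi(x):=\tfrac12\bigl(1-(1-2x)^r\bigr)\ \text{ for } 0\le x\le\tfrac12,\qquad \pi(x):=\tfrac12\ \text{ for } x>\tfrac12 .
\]
Consider the following conditions on a $t$-array $D$, where $u_1,\dots,u_r$ are independent and uniform in $[n]$.
\begin{enumerate}
\item[(S)] For every weighting $w$, some $S\in[n]^t$ has $\PP\bigl(w(S)+w(u_1)+\dots+w(u_r)\ge0\bigr)<D(S)$.
\item[(P)] For every $x\in(0,1/2]$, either $D(\lceil xn\rceil,n,\dots,n)>\pi(x)$ or $D(n,\dots,n)>1-\pi(x)$.
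\end{enumerate}

\begin{thm}\label{thm:pm}
For all $1\le t<k$ and $\gamma>0$ there exists $n_0$ such that the following holds for every $n\ge n_0$ divisible by $k$ and every $t$-array $D$.
\begin{enumerate}[(i)]
\item If $D$ satisfies \textup{(S)} and \textup{(P)}, then every $k$-graph with $p(S)\ge D(S+\gamma n)+\gamma$ for all $t$-sets $S$ has a perfect matching.
\item Otherwise, some $k$-graph with no perfect matching has $p(S)\ge D(S)-O_k(1/n)$ for all $t$-sets $S$.
\end{enumerate}
\end{thm}

The theorem has explicit consequences for every $k$ and $t$. Say that $f:[0,1]\to[0,1]$ \emph{suffices} if, for every $\gamma>0$ and all large $n$ divisible by $k$, every $k$-graph with $p(S)\ge f(\min S/n)+\gamma$ for all $t$-sets $S$ has a perfect matching.

\begin{thm}\label{thm:explicit}
For all $1\le t<k$ and $\eps>0$ there exists $c>0$ such that the following functions suffice.
\begin{enumerate}[(a)]
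\item $f(x)=\max\{\pi(x),\min\{rx/t,r/k\}\}$. This equals $\pi(x)$ when $t\ge k/2$.
\item If $\theta\le1/2$: $f(x)=\max\{\pi(x),\theta\}$.
\item If $\theta>1/2$: $f(x)=\theta-c$ for $x\le1-1/k-\eps$, and $f(x)=\theta$ otherwise.
\item If $t=1$ and $k\ge3$: $f(x)=2\theta-1+\eps$ for $x\le c$, and $f(x)=\theta$ otherwise.
\end{enumerate}
\end{thm}

Parts (b) and (c) strengthen Theorem~\ref{thm:dirac} for every $k$ and $t$. The examples below show that for $t\ge k/2$ no value of $\pi$ on $(0,1/2]$ can be lowered in (a). They also show that the constants $1-1/k$ in (c) and $2\theta-1$ in (d) are optimal. Thus, for vertex degrees, only $(1/k+\eps)n$ vertices need to reach the threshold. Alternatively, linearly many may have normalised degree about $2\theta-1$, which is $1/9$ for $k=3$ and tends to $1-2/e$.

We turn to cycles. A \emph{codegree array} is a $(k-1)$-array with values in $\{0,\dots,n-1\}$. It is a \emph{codegree sequence} if $D(S)=d_{\min S}$ for some $d_1\le\dots\le d_n$, as in Sch\"ulke's theorem. Call a tuple $S=(v_1\le\dots\le v_{k-1})$ \emph{critical} if
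\[
D(S)\le v_1\qquad\text{and}\qquad D(S)+D(v_2,\dots,v_{k-1},n)\le n .
\]
Call $S$ \emph{safe} if no critical tuple is coordinatewise at least $S$. Our condition is the following.
\begin{enumerate}
\item[(C)] For every weighting $w$, some safe tuple $S$ has $w(S)+w(n-D(S))<0$.
\end{enumerate}
It says that a system of linear inequalities in $n$ variables is infeasible, so it can be checked in polynomial time.

\begin{thm}\label{thm:hc}
For all $k\ge3$ and $\gamma>0$ there exists $n_0$ such that the following holds for every $n\ge n_0$ and every codegree array $D$.
\begin{enumerate}[(i)]
\item If $D$ satisfies \textup{(C)}, then every $k$-graph with $\deg(S)\ge D(S+\gamma n)+\gamma n$ for all $(k-1)$-sets $S$ has a tight Hamilton cycle.
\item Suppose that $D$ is a codegree sequence, or has no critical tuple. If $D$ violates \textup{(C)}, then some $k$-graph with no tight Hamilton cycle has $\deg(S)\ge D(S)-k$ for all $(k-1)$-sets $S$.
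\end{enumerate}
\end{thm}

The P\'osa-type theorems of Sch\"ulke and Zhang correspond to $d_i=\min\{i,\lfloor n/2\rfloor\}+1$. There every tuple is safe, and (C) follows by pairing $i$ with $n+1-i$. We also obtain a closed-form answer to Sch\"ulke's question for monotone matrices with entries above $n/3$.

\begin{cor}\label{cor:three}
Let $k=3$, and let $D$ be a codegree array all of whose values exceed $n/3$. If
\[
D(i,i)>i\quad\text{or}\quad D(i,n)>n-i\qquad\text{for every } i\le n/2,
\]
then the conclusion of Theorem~\ref{thm:hc}(i) holds. Otherwise that of Theorem~\ref{thm:hc}(ii) holds.
\end{cor}

\subsection{Extremal example 1: space barriers}\label{ex:space}
Given a weighting $w$, let the edges be the $k$-sets $e$ with $w(e)\ge0$. Summing $w$ over the edges of a perfect matching or a tight Hamilton cycle shows that neither exists. If $w$ violates (S), then $p(S)\ge D(S)-k^2/n$ for all $S$.

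For the optimality of Theorem~\ref{thm:explicit}(c), take all $k$-sets meeting a fixed set of $n/k-1$ vertices. For (d), give label $-1$ to $xn$ vertices, label $1$ to $(1/k+x)n-1$ vertices and label $0$ to the rest. Take the $k$-sets whose labels sum to at least $1$. There is no perfect matching, since all the labels sum to $n/k-1$. Up to $O(1/n)$, the vertices with label $-1$ have normalised degree $\PP(\mathrm{Bin}(k-1,1/k)\ge2)+O(x)=2\theta-1+O(x)$. The others have normalised degree at least $\theta+(1-1/k)^{k-2}x+O(x^2)$, which exceeds $\theta$ for small $x>0$.

\subsection{Extremal example 2: parity barriers}\label{ex:parity}
For $x\in(0,1/2]$ let $a\in\{\lceil xn\rceil-1,\lceil xn\rceil\}$ be odd. Take the $k$-sets with an even number of vertices in $[a]$. There is no perfect matching. Up to $O_k(1/n)$, we have $p(S)\ge\pi(x)$ for all $S$, and $p(S)=1-\pi(x)$ if $S$ misses $[a]$. If (P) fails at $x$, it follows that $p(S)\ge D(S)-O_k(1/n)$ for all $S$. Together with the first example, this proves Theorem~\ref{thm:pm}(ii). It also shows that no non-decreasing $f\le1/2$ with $f(x)<\pi(x)$ for some $x\in(0,1/2]$ suffices.

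\subsection{Extremal example 3: connectivity barriers}\label{ex:conn}
Following Han and Zhao \cite{hz}, let $H_{c,j}$ consist of the $k$-sets $e$ with $|e\cap[c]|\ne j$. Along a tight Hamilton cycle, $|e\cap[c]|$ changes by at most one at each step and has average $kc/n$. Hence $H_{c,j}$ has no such cycle if $|kc/n-j|<1$.

Connectivity and space can also obstruct a cycle jointly. For $k=3$, split $[n]$ into consecutive intervals $A,B,C$ of sizes $n/5$, $4n/15+1$, $8n/15-1$, with weights $-4,-1,2$. Take the triples of non-negative weight, together with those of types $AAA$ and $AAB$. No pair lies in edges of both kinds, so a tight cycle uses only one kind. The first kind is a space barrier and the second misses $C$, so there is no tight Hamilton cycle. Yet the codegrees are bounded below by the sequence taking the values $n/5-1$, $8n/15-1$, $n-2$ on $A$, $B$, $C$, and this sequence satisfies Chv\'atal's condition for graphs.

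\subsection{Paper organisation}
We work inside bounded random subsets of the vertex set, an approach developed by Lang \cite{lang} and by Lang and Sanhueza-Matamala \cite{ls}. In Section~\ref{sec:apm} we show that these subsets have almost-perfect fractional matchings. In Section~\ref{sec:conn} we show that (P) and (C) exclude all divisibility and connectivity obstructions. Section~\ref{sec:abs} completes the proofs of sufficiency by absorption. In Section~\ref{sec:converse} we prove Theorem~\ref{thm:hc}(ii) and Corollary~\ref{cor:three}, and in Section~\ref{sec:explicit} we prove Theorem~\ref{thm:explicit}. Section~\ref{sec:remarks} discusses what remains open.

\subsection{Preliminary definitions and notation}
A \emph{fractional matching} assigns non-negative weights to edges so that the total at each vertex is at most $1$. Its \emph{size} is the sum of the weights. A \emph{neighbour} of a $(k-1)$-set is a vertex that completes it to an edge. The \emph{lattice} of a $k$-graph is the group generated by the indicator vectors $\one_e$ of its edges. It is \emph{complete} if it contains every integer vector whose coordinate sum is divisible by $k$. This holds if there is an edge and the lattice contains all differences $\one_u-\one_v$.

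A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive vertices form an edge. Its \emph{ends} are the ordered edges formed by its first and last $k$ vertices. A \emph{route} is a sequence of ordered edges in which consecutive members differ in at most one position. Two ordered edges are \emph{equivalent} if a route joins them. If we concatenate the members of a route, then any $k$ consecutive entries form an edge.

\section{The almost-perfect matching}\label{sec:apm}

Let $H$ be a $k$-graph on $[n]$. For $U\subseteq[n]$ and a $t$-set $S\subseteq U$, let $p_U(S):=r!\deg_{H[U]}(S)/|U|^r$.

\begin{define}
\textnormal{A set $U$ is an \emph{$\eps$-sample} if $|U|\ge k/\eps$, if $\bigl||U\cap[i]|/|U|-i/n\bigr|\le\eps$ for all $i$, and if $p_U(S)\ge p(S)-\eps$ for all $t$-sets $S\subseteq U$.}
\end{define}

\begin{lem}\label{lem:sample}
Given $\eps,\eta>0$, let $s$ and then $n$ be sufficiently large. Let $W,X\subseteq[n]$ with $|W|\le\eps n/(4k)$ and $|X|\le2k$. Let $U$ be a uniformly random $s$-subset of $[n]\setminus(W\cup X)$. With probability at least $1-\eta$, the set $U\cup Y$ is an $\eps$-sample for every $Y\subseteq X$.
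\end{lem}

\begin{proof}
At a cost of $o(1)$ we may draw the $s$ vertices independently. Fix $Y$ and a $t$-set $S$ made up of vertices of $Y$ and specified draws, and condition on those draws. Then $p_{U\cup Y}(S)$ has expectation at least $p(S)-\eps/2$, and changing another draw alters it by $O(1/s)$. By McDiarmid's inequality, it falls below $p(S)-\eps$ with probability $e^{-\Omega(s)}$. There are $O(s^t)$ choices of $Y$ and $S$. The condition on $U\cap[i]$ follows in the same way, by considering $O(1/\eps)$ evenly spaced values of $i$.
\end{proof}

For the rest of this section and the next, put $h:=\lceil\gamma n\rceil$, $\eps:=\gamma/10$ and $\hat S:=S+\gamma n$. Fix an $\eps$-sample $U$, and let $m:=|U|$ and $Z:=U\cap(n-h,n]$. Note that $|Z|\ge9k$, and that $\hat S=(n,\dots,n)$ whenever $S\subseteq Z$. We treat two settings together.

In the \emph{matching setting}, $H$ and $D$ are as in Theorem~\ref{thm:pm}(i), and $G:=H$. Here
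\begin{equation}\label{eq:m}
p_U(S)\ge D(\hat S)+9\eps\qquad\text{for all $t$-sets } S\subseteq U .
\end{equation}
In the \emph{cycle setting}, $H$ and $D$ are as in Theorem~\ref{thm:hc}(i), and $t=k-1$. We call a $(k-1)$-set $S$ \emph{good} if $\hat S$ is safe, and let $G$ consist of the edges of $H$ that contain a good set. Here
\begin{equation}\label{eq:c}
\deg_{H[U]}(S)\ge\bigl(D(\hat S)/n+9\eps\bigr)m\qquad\text{for all $(k-1)$-sets } S\subseteq U .
\end{equation}

\begin{lem}\label{lem:frac}
In both settings, $G[U]$ has a fractional matching of size at least $m/k-k$.
\end{lem}

\begin{proof}
Suppose not. By linear programming duality there is $\omega:U\to[0,1]$ with $\omega(U)<m/k-k$ and $\omega(e)\ge1$ for all $e\in G[U]$. Raise the $k$ smallest values of $\omega$ to the $k$th smallest, so that now $\omega(U)<m/k-1$. Let the values be $\omega_1\le\dots\le\omega_m$, and define $w(i):=\omega_{\lceil im/n\rceil}-1/k$ for $i\in[n]$. Then
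\[
\frac1n\sum_i w(i)\le\frac{\omega(U)}m+\frac1n-\frac1k<0,
\]
so $w$ is a weighting.

The set $U_i:=\{u\in U:\omega(u)\le w(i)+1/k\}$ has at least $\max\{k,im/n\}$ elements. The number of $u\in U$ with $u+h<i$ is zero if $i\le h$, and at most $im/n-k$ otherwise. So $U_i$ contains $k$ vertices $u$ with $u+h\ge i$. Consequently, for every $S\in[n]^t$ there is a $t$-set $S'\subseteq U$ with
\[
\hat S'\ge S\ \text{ coordinatewise}\qquad\text{and}\qquad\omega(S')\le w(S)+t/k .
\]

Consider the matching setting. Since $|U_i|\ge im/n$ for all $i$, the value of $w+1/k$ at a uniform vertex of $[n]$ stochastically dominates the value of $\omega$ at a uniform vertex of $U$. Hence for every $S$,
\[
\PP\bigl(w(S)+w(u_1)+\dots+w(u_r)\ge0\bigr)\ge p_U(S')\ge D(S).
\]
This contradicts (S).

In the cycle setting, let $S$ be safe. Then $S'$ is good, and by \eqref{eq:c} it has a neighbour $z\in U_{n-D(S)}$. Therefore $1\le\omega(S')+\omega(z)\le w(S)+w(n-D(S))+1$. This holds for all safe $S$, contradicting (C).
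\end{proof}

\section{Divisibility and connectivity}\label{sec:conn}

Lattices of edge vectors were brought into the study of matchings by Keevash and Mycroft \cite{km}; see also Han \cite{han}. The next lemma shows that, as far as monotone degree conditions can detect, every lattice obstruction is dominated by a parity barrier.

\begin{lem}\label{lem:lattice}
In the matching setting, the lattice $\Lambda$ of $H[U]$ is complete.
\end{lem}

\begin{proof}
Taking $x=1/2$ in (P) gives $D(n,\dots,n)>1/2$. So $p_U(S)>1/2$ for all $t$-sets $S\subseteq Z$. Any two such sets are therefore completed to edges by a common $r$-set, which gives $\one_z-\one_{z'}\in\Lambda$ for all $z,z'\in Z$.

Fix $z\in Z$ and a $(t-1)$-set $T\subseteq Z\setminus\{z\}$. Let $\psi(u)$ be the image of $\one_u-\one_z$ in $\mathbb Z^U/\Lambda$. It suffices to show that $\psi$ vanishes. Suppose that $X:=\{u:\psi(u)\ne0\}$ is non-empty, and put $x:=|X|/m$ and $v:=\max X$. Then $v\notin Z$ and $v+h\ge xn$.

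The sum of $\psi$ over an edge is the same element $g$ for all edges. Let $\Sigma_j$ be the sum of $\psi$ over $j$ independent uniform vertices of $U$. Put $\beta:=\PP(\Sigma_r=g)$ and $\alpha:=\PP(\Sigma_r=g-\psi(v))$. Then $\alpha+\beta\le1$. Applying \eqref{eq:m} to $T\cup\{z\}$ and $T\cup\{v\}$ gives
\[
\beta>D(n,\dots,n)>1/2,\qquad\alpha>D(\lceil xn\rceil,n,\dots,n).
\]

If $1-\beta\le\pi(x)$, choose $0<x'\le\min\{x,1/2\}$ with $\pi(x')=1-\beta$. Since $\alpha\le\pi(x')$, condition (P) fails at $x'$.

So we may assume that $\beta<1-\pi(x)$, which implies $x<1/2$. For $g'\ne0$ let $a_j:=\PP(\Sigma_j=g')$. Then $a_0=0$, and conditioning on the last summand gives
\[
a_{j+1}\le(1-x)a_j+x(1-a_j)=x+(1-2x)a_j .
\]
Thus $a_r\le\pi(x)<1/2$. As $\beta>1/2$, we must have $g=0$. Then $g-\psi(v)\ne0$, so $\alpha\le\pi(x)$, and (P) fails at $x$.
\end{proof}

In the next proof, the first kind of move is Sch\"ulke's idea of climbing up the vertex order \cite{schulke}. The definition of a critical tuple ensures that a second move is available whenever climbing is not.

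\begin{lem}\label{lem:conn}
In the cycle setting, $G[U]$ has no isolated vertex, and all orderings of all its edges are equivalent in $H[U]$.
\end{lem}

\begin{proof}
The degree hypothesis implies that $D\le n-2$. Apply (C) to the weighting with $w(1)=-1$ and $w=0$ elsewhere. It shows that some safe tuple has an entry equal to $1$. Hence $(a,n,\dots,n)$ is safe for every $a$. So each $v\in U$ forms a good set with any $k-2$ other vertices of $Z$, and by \eqref{eq:c} it is not isolated. Also $D(n,\dots,n)>n/2$, because $(n,\dots,n)$ is not critical.

Let $\mathcal C_j$ be the set of ordered edges of $H[U]$ whose entries outside position $j$ all lie in $Z$. We first show that every ordered edge containing a good set $S$ is equivalent to a member of some $\mathcal C_j$. We may assume that $v:=\min S\le n-h$. Since $\hat S$ is not critical, there are two cases.

\emph{Case 1: $D(\hat S)>v+h$.} By \eqref{eq:c}, $S$ has a neighbour $z>v$ in $U$. Replace the vertex of the edge outside $S$ by $z$.

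\emph{Case 2: $D(\hat S)+D(\hat S')>n$, where $S':=(S\setminus\{v\})\cup\{z\}$ for any $z\in Z\setminus S$.} By \eqref{eq:c}, $S$ and $S'$ have a common neighbour $x\in U$. Replace the vertex outside $S$ by $x$, and then replace $v$ by $z$.

In both cases the new edge contains $(S\setminus\{v\})\cup\{z\}$, which is good and has a larger sum than $S$. Repeating, we reach some $\mathcal C_j$.

Any two $(k-1)$-subsets of $Z$ have a common neighbour in $U$. So within $\mathcal C_j$ we can replace any entry outside position $j$ by any vertex of $Z$ not among those entries, after first changing the $j$th entry to such a common neighbour. It follows that all members of $\mathcal C_j$ are equivalent.

It remains to join $\mathcal C_i$ to $\mathcal C_j$. Take a $(k-2)$-set $T\subseteq Z$ and $z\in Z\setminus T$. By \eqref{eq:c}, $T\cup\{z\}$ has a neighbour $a>n/2$ in $U$. The tuple $(\hat a,n,\dots,n)$ is not critical, and either alternative gives $D(\hat a,n,\dots,n)+D(n,\dots,n)>n$. So $T\cup\{a\}$ and $T\cup\{z\}$ have a common neighbour $x\in U$. Keep $T$ fixed outside positions $i$ and $j$, and place $(z,a)$, $(x,a)$, $(x,z)$ successively in these positions. This is a route from $\mathcal C_j$ to $\mathcal C_i$.
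\end{proof}

\section{Absorbing}\label{sec:abs}

The following lemma passes from samples to the whole $k$-graph. It is a variant of the embedding theorems in \cite{lang,ls}, proved by the absorbing method of \cite{rrs}. We include a proof for completeness.

\begin{lem}\label{lem:embed}
Fix $1\le t<k$ and $\eps>0$, and let $n$ be sufficiently large. Let $G\subseteq H$ be $k$-graphs on $[n]$. Suppose that for every $\eps$-sample $U$ of $H$, the $k$-graph $G[U]$ has no isolated vertex and has a fractional matching of size at least $|U|/k-k$.
\begin{enumerate}[(a)]
\item If $k\mid n$ and $H[U]$ has a complete lattice for every $\eps$-sample $U$, then $H$ has a perfect matching.
\item If all orderings of all edges of $G[U]$ are equivalent in $H[U]$ for every $\eps$-sample $U$, then $H$ has a tight Hamilton cycle.
\end{enumerate}
\end{lem}

We use two standard tools. The first is supersaturation \cite{es}: for fixed $s$ and $b$, any family of $\Omega(n^s)$ $s$-tuples of distinct vertices contains $\Omega(n^{sb})$ products $V_1\times\dots\times V_s$ of disjoint $b$-sets. The second is the weak regularity lemma \cite{chung}. It states that for $\xi>0$ the vertices of a large $k$-graph, apart from at most $\xi n$, split into $\ell$ equal clusters, with $1/\xi\le\ell=O_\xi(1)$, so that all but $\xi\ell^k$ of the $k$-sets of clusters are \emph{regular}. This means that passing to subsets of at least a $\xi$-fraction of each cluster changes the density of crossing edges by at most $\xi$.

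\begin{lem}\label{lem:paths}
Fix $K,\eta>0$ and let $n$ be large. Suppose a $k$-graph on at most $n$ vertices has a fractional matching of size $\mu$ with all weights at most $Kn^{1-k}$. Then it has a bounded number of disjoint tight paths, each of order divisible by $k$, that cover at least $k\mu-\eta n$ vertices.
\end{lem}

\begin{proof}
Apply the regularity lemma with $\xi$ small. Keep only the edges crossing a regular $k$-set of clusters of density at least $2\xi$. This loses weight $O(K\xi n)$. For each such $k$-set $I$, let $\mu_I$ be the weight of its crossing edges. We cover $\lfloor(1-\xi)\mu_I\rfloor$ vertices of each cluster of $I$ by crossing tight paths, treating the sets $I$ in turn.

At all times a $\xi$-fraction of each cluster is unused. So we can find unused subsets of a common size $q=\Omega(n)$ in the clusters of $I$ that span at least $\xi q^k$ crossing edges. Repeatedly delete the edges through any crossing $(k-1)$-set of degree less than $\xi q/k$. Some edges remain, and among them we greedily find a tight path with $\lfloor\xi q/k\rfloor$ vertices in each cluster. Hence boundedly many paths suffice, the last one being shortened if necessary.
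\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We begin with a consequence of supersaturation. Fix at most $2k$ vertices, called \emph{roots}. The \emph{type} of a tuple of other vertices records which $k$-sets of its entries and the roots are edges of $H$ and of $G$. Suppose that $\Omega(n^s)$ tuples of bounded length $s$ share a type. Then there are $\Omega(n^{sb})$ products $V_1\times\dots\times V_s$ consisting of such tuples. Take a bounded sequence of entries and roots, which has $a$ non-root terms and uses each root at most once. For large $b$, we can replace the occurrences of the $i$th entry by distinct vertices of $V_i$. This gives $\Omega(n^a)$ sequences of distinct vertices, which we call \emph{lifts}. Any $k$ terms that formed an edge still do so in each lift.

Let $s_0$ be as in Lemma~\ref{lem:sample} with $\eta=1/2$.

\smallskip
\emph{Step 1: connections, for part (b).} Call an ordered edge $e$ of $G$ \emph{$(\rho,W)$-rich} if it has at least $\rho n^k$ \emph{partners}. These are ordered edges $e'$ of $G-W$ for which $ee'$ and $e'e$ are both tight paths. For every $\eta>0$ there is $\rho>0$ such that all but $\eta n^k$ ordered edges of $G-W$ are $(\rho,W)$-rich. Indeed, otherwise supersaturation with $b=2$, applied to those that are not rich, would give one of them more than $\rho n^k$ partners.

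Let $|W|\le\eps n/(8k)$, and let $e,f$ be disjoint and $(\rho,W)$-rich. Choose partners $e',f'$, and then $s_0$ more vertices outside $W\cup e\cup f$ that form a sample together with $e'\cup f'$. There are $\Omega(n^{2k+s_0})$ choices, and each sample contains a route from $e'$ to $f'$. Lift this route with $e\cup f$ as roots. We obtain $\Omega(n)$ disjoint sequences $P$ avoiding $W$ such that $ePf$ is a tight path. We call these \emph{connectors}. Their lengths are divisible by $k$ and bounded independently of $\rho$.

\smallskip
\emph{Step 2: absorbers.} Let $X$ be any $k$-set. In (a), an \emph{absorber} for $X$ is a sequence $A$ of distinct vertices outside $X$ such that $H[A]$ and $H[A\cup X]$ both have perfect matchings. By Lemma~\ref{lem:sample}, there are $\Omega(n^{s_0})$ sets $U$ of size $s_0$, disjoint from $X$, such that $U$ and all $U\cup\{x\}$ with $x\in X$ are samples. For such a $U$, choose an edge $f_x\ni x$ in each $U\cup\{x\}$. The vector $\sum_x\one_{f_x\setminus\{x\}}$ lies in the lattice of $H[U]$. So there are multisets $M,M'$ of edges of $H[U]$ with
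\begin{equation}\label{eq:abs}
\one_X+\sum_{f\in M}\one_f=\sum_{x\in X}\one_{f_x}+\sum_{f\in M'}\one_f .
\end{equation}
With $X$ as the roots, every lift of the concatenated edges of $M$ is an absorber.

In (b), note that $G$ has $\Omega(n^k)$ edges, since every sample contains one. Fix $\rho_0>0$ such that $\Omega(n^k)$ ordered edges are $(\rho_0,\emptyset)$-rich, and let types also record this property. An \emph{absorber} for $X$ is now a tight path $A$ avoiding $X$, with $(\rho_0,\emptyset)$-rich ends, such that some tight path on $A\cup X$ has the same ends. Choose a rich ordered edge $e$ avoiding $X$, and add $s_0$ vertices to it to get $U$, so that $U$ and all $U\cup\{x\}$ are samples. There are $\Omega(n^{k+s_0})$ choices.

Let $\mathcal C$ be the equivalence class of $e$ in $H[U]$. Every vertex of $U$ is the first entry of a member of $\mathcal C$. Whenever the first entry changes along a route, the difference of the two edges has the form $\one_u-\one_v$. So the edges in $\mathcal C$ generate a complete lattice. For $x\in X$, take a route in $H[U\cup\{x\}]$ from an edge containing $x$ to $e$. Let $f_x$ be its last member containing $x$, and let $f'_x\in\mathcal C$ be the next member. We again obtain \eqref{eq:abs}, with $M$ and $M'$ drawn from $\mathcal C$.

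Take a route from $e$ to $e$ that visits each member of $\mathcal C$ at least $k+1$ times in succession. Insert the members of $M$ next to copies of themselves to get one route. To get a second route, insert the members of $M'$ instead, and put each $f_x$ between two copies of $f'_x$. By \eqref{eq:abs}, the multisets of vertices on the two routes differ by exactly $X$. Hence every lift of the first route is an absorber.

In both parts there are boundedly many types, and we may repeat an edge to equalise lengths. So there are constants $a$ and $\alpha>0$ such that every $k$-set has at least $\alpha n^a$ absorbers of length $a$.

\smallskip
\emph{Step 3: the absorbing set.} Let $\beta>0$ be small, and select each $a$-tuple independently with probability $\beta n^{1-a}$. By the Chernoff and Markov inequalities, with positive probability at most $2\beta n$ tuples are selected, at most $2a^2\beta^2n$ pairs of them intersect, and every $k$-set has at least $\alpha\beta n/2$ selected absorbers. Discard the intersecting tuples and those that absorb no set. Every $k$-set retains at least $\alpha\beta n/4$ absorbers.

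In (a), let $W$ be the union of the remaining absorbers. In (b), join them greedily by Step 1 into one tight path $P_0$, and let $W$ be its vertex set. This is possible because only $O(\beta n)$ vertices are ever used, so all ends stay $(\rho_0/2,W')$-rich, where $W'$ is the set used so far. In both parts $|W|=O(\beta n)$. Any set of at most $\alpha\beta n/4$ vertices outside $W$, of size divisible by $k$, can be split into $k$-sets and absorbed by distinct absorbers.

\smallskip
\emph{Step 4: covering.} Choose $\eta\ll\alpha\beta$, and let $s\ge k^2/\eta$ be as in Lemma~\ref{lem:sample}. Put $K:=(2s)^{k-1}$. In (b), choose $\rho\le\rho_0/2$ so that all but $\eta n^k/K$ ordered edges of $G-W$ are $(\rho,W)$-rich. Let $R$ contain each vertex outside $W$ independently with probability $\eta$. By Step 1 and the Chernoff bound, we can fix $R$ so that $|R|\le2\eta n$ and any two disjoint $(\rho,W)$-rich ordered edges have $\Omega(n)$ disjoint connectors inside $R$. In (a), let $R:=\emptyset$.

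Let $V':=[n]\setminus(W\cup R)$. For each $s$-set $U\subseteq V'$ that is a sample, take the given fractional matching of $G[U]$; for the others take zero. Average over all $U$ and multiply by $|V'|/s$. The result is a fractional matching of $G[V']$ of size at least $(1-2\eta)|V'|/k$, with all weights at most $Kn^{1-k}$. In (b), delete each edge having an ordering that is not $(\rho,W)$-rich, which loses weight at most $\eta n$. Lemma~\ref{lem:paths} now covers all but $O(\eta n)$ vertices of $V'$ by boundedly many tight paths.

In (a), these paths split into edges, and we absorb the uncovered vertices. In (b), shorten one path by fewer than $k$ vertices, so that the total order of the paths and $P_0$ is congruent to $n$ modulo $k$. Join them all into a tight cycle using connectors in $R$. The number of uncovered vertices is $O(\eta n)$ and divisible by $k$, so $P_0$ absorbs them.
\end{proof}

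\begin{proof}[Proof of Theorems~\ref{thm:pm}(i) and \ref{thm:hc}(i)]
Lemmas~\ref{lem:frac} and \ref{lem:lattice} verify the hypotheses of Lemma~\ref{lem:embed}(a), since a complete lattice excludes isolated vertices. Lemmas~\ref{lem:frac} and \ref{lem:conn} verify those of Lemma~\ref{lem:embed}(b).
\end{proof}

\section{Proof of Theorem~\ref{thm:hc}(ii)}\label{sec:converse}

Let $w$ be a weighting with
\begin{equation}\label{eq:w}
w(S)+w(n-D(S))\ge0\qquad\text{for every safe } S .
\end{equation}
If there is no critical tuple, the space barrier of Section~\ref{ex:space} has the required degrees. So let $D(S)=d_{\min S}$. We write $v_1<v_2$ for the two smallest elements of a $(k-1)$-set $S$.

\smallskip
\emph{Case 1: $d_c\le c$ for some $c$ with $n/k<c\le\lceil n/2\rceil$.} Take $H_{c,j}$ with $j:=\lceil kc/n\rceil\ge2$. Sets missing $[c]$ have full degree, and all other sets have degree at least $c-k$. This is as required.

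\smallskip
Assume from now on that Case 1 does not hold. Call an index $c\le n/k$ \emph{low} if $d_c\le c$. A critical tuple has $d_{v_1}\le\min\{v_1,n/2\}$, so its smallest entry is low. Let $y$ be the largest low index, or $0$ if there is none.

In the remaining cases we colour the $(k-1)$-sets red and blue, so that every blue set meets $[y]$. We also choose a weighting $w'$. The edges of $H$ are the $k$-sets whose $(k-1)$-subsets are all blue, and the $k$-sets $e$ with $w'(e)\ge0$ whose $(k-1)$-subsets are all red. Consecutive edges of a tight cycle share a $(k-1)$-set, so the cycle uses only one colour. A red Hamilton cycle is impossible because $w'$ has negative sum. Every blue edge has at least two vertices in $[y]$, so a blue Hamilton cycle would give $ky\ge2n$, which is false. It remains to check the degrees.

\smallskip
\emph{Case 2: $d_{n-c}\le n-c$ for some low $c$.} Colour $S$ blue if $v_1\le c$ and $v_2\le n-c$, and red otherwise. Let $w'$ be $-(k-1)$ on $[c]$, $1$ on $(n-c,n]$ and $0$ elsewhere. Its sum is negative since $k\ge3$. Apart from its own elements, a set $S$ has the following neighbours:
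\begin{itemize}
\item all of $[c]$, if $S$ is blue;
\item all of $(n-c,n]$, if $S$ is red and $v_1\le c$;
\item all of $(c,n]$, if $c<v_1\le n-c$;
\item all vertices, if $v_1>n-c$.
\end{itemize}
In each case $\deg(S)\ge d_{v_1}-k$.

\smallskip
\emph{Case 3: $d_{n-c}>n-c$ for every low $c$.} Take $w':=w$. Colour $S$ blue if there is a low $c\ge v_1$ with $d_{v_2}\le n-c$, and red otherwise.

Suppose that $S$ is blue, with witness $c$, and let $z\in[c]\setminus S$. Each $(k-1)$-subset of $S\cup\{z\}$ has smallest element at most $c$ and second smallest at most $\max\{c,v_2\}$. Since $d_c\le c\le n-c$, all these subsets are blue. Hence $\deg(S)\ge c-k\ge d_{v_1}-k$.

Now suppose that $S$ is red. We show that $e:=S\cup\{z\}$ is an edge for every $z\notin S$ with $z>n-d_{v_1}$, which will complete the proof.

First let $v_1>y$. Then $S$ is safe, so $w(e)\ge0$ by \eqref{eq:w}. A blue subset of $e$ would have smallest element $z$. It would then give a low $c\ge z$ with $d_{v_1}\le n-c\le n-z$, a contradiction.

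Finally let $v_1\le y$, and let $c$ be the least low index with $c\ge v_1$. We have $d_{v_2}>n-c$, as $S$ is red. We also have $z>n-c$, and so $d_z>n-c$. Thus every element $v$ of $S':=e\setminus\{v_1\}$ has $d_v>n-c$. In particular it exceeds $y$, because $d_y\le y\le n-c$. It follows that all $(k-1)$-subsets of $e$ are red, and that $S'$ is safe.

If $v_1=c$, then $n-D(S')<v_1$, so \eqref{eq:w} for $S'$ gives $w(e)\ge0$. If $v_1<c$, then $c-1$ is not low, so $d_c\ge c$. A critical tuple $(v'_1,v'_2,\dots)\ge S$ would have $v'_1\ge c$, and hence $d_{v'_1}+d_{v'_2}\ge c+d_{v_2}>n$, which is impossible. So $S$ is safe, and \eqref{eq:w} again gives $w(e)\ge0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Suppose that the stated condition holds. If $S$ were critical, then $i:=D(S)\le n/2$ would satisfy $D(i,i)\le i$ and $D(i,n)\le n-i$. So every tuple is safe. Let $j:=n-D(1,1)<2n/3$. Every weighting has
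\[
0>\sum_v w(v)\ge\frac{2n}3w(1)+\frac n3w(j),
\]
so $(1,1)$ verifies (C). If the condition fails at $i$, then $n/3<i\le n/2$, and $H_{i,2}$ is the required $3$-graph.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

As in \cite{afhrrs}, we treat (S) as a problem about sums of independent random variables. We use Feige's inequality in the following form.

\begin{thm}[\cite{fu,ling,nw}; see {\cite[Theorem 2]{ms}}]\label{thm:feige}
If $\Sigma$ is a sum of $r=k-t$ independent non-negative random variables, each of mean at most $1$, then $\PP(\Sigma\ge k)\le\theta$.
\end{thm}

The proof in \cite[Section 2]{ms} gives more when each summand has mean $1$ and takes at most two values. In that case
\begin{equation}\label{eq:ms}
\PP(\Sigma<k)\ge\Bigl(1-\frac1{t+b}\Bigr)^{b},\qquad\text{where } b:=r-\EE(\Sigma\mid\Sigma<k)\in[0,r].
\end{equation}
The right-hand side is strictly decreasing in $b$, and equals $1-\theta$ at $b=r$.

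We need a local strengthening of Theorem~\ref{thm:feige}. Below, $\Sigma_j$ is a sum of $r$ independent copies of $X_j$.

\begin{lem}\label{lem:stab}
Let $X_j\ge0$ be random variables with $\limsup\EE X_j\le1$ and $\liminf\PP(\Sigma_j\ge k)\ge\theta$.
\begin{enumerate}[(i)]
\item $X_j$ converges in distribution to the variable that equals $k$ with probability $1/k$ and $0$ otherwise.
\item Suppose also that $u_j\ge0$, $\PP(X_j\ge u_j)\ge1/k+\eps$ and $\EE X_j\le1+c_ju_j$, where $0<\eps\le1/4$ and $0\le c_j\to0$. Then $\PP(\Sigma_j\ge k-tu_j)\le\theta$ for all large $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sequence is tight. Any subsequential limit $X$ has $\EE X\le1$, and the sum $\Sigma$ of $r$ independent copies has $\PP(\Sigma\ge k)\ge\theta$. Add a constant to $X$ to make its mean $1$; the last inequality is preserved. Now $X$ is a mixture of variables of mean $1$ that take at most two values. Condition on the components of the $r$ summands. By \eqref{eq:ms} we must have $b=r$ almost surely, so $\PP(0<\Sigma<k)=0$ and $\PP(\Sigma=0)=1-\theta$. Hence $\PP(X=0)=1-1/k$, and $X$ takes no value in $(0,k)$. So the added constant was $0$, and the mean determines the distribution.

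(ii) We drop the index $j$. Choose $v\ge0$ with $\PP(X<v)\le1/(2k)\le\PP(X\le v)$. Replacing $u$ by $\max\{u,v\}$ preserves the hypotheses, so assume that $v\le u$. By (i), $u\to0$.

We have $\Sigma<k$ if all summands are at most $1$, an event of probability $1-\theta+o(1)$. We also have $\Sigma<k$ if the first summand lies in $(1,k-(r-1)v)$ and the others are at most $v$. These two events are disjoint, so the second has probability $o(1)$. Therefore $\PP(X\ge k-(r-1)v)\ge1/k-o(1)$.

Let $X':=\min\{\max\{X,u\},k-(k-1)u\}$. Raising $X$ to $u$ increases the mean by at most
\[
(1-1/k-\eps)(u-v)+v/(2k).
\]
Lowering it to $k-(k-1)u$ decreases the mean by at least
\[
(1/k-o(1))\bigl((k-1)(u-v)+tv\bigr).
\]
The net decrease is at least $(\eps-o(1))(u-v)+(1/(2k)-o(1))v$, which is at least $c_ju$ for large $j$. So $\EE X'\le1$.

If $\Sigma\ge k-tu$, then the corresponding copies of $X'$ also sum to at least $k-tu$. Indeed, if some summand was lowered, their sum is at least $k-(k-1)u+(r-1)u=k-tu$. The copies of $(X'-u)/(1-u)$ then sum to at least $k$. This variable is non-negative with mean at most $1$, so Theorem~\ref{thm:feige} applies.
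\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In each part we define an array $D$ satisfying (S) and (P). It will be clear that $D(S+\gamma'n)+\gamma'\le f(\min S/n)+\gamma$ for a small enough $\gamma'>0$, so that Theorem~\ref{thm:pm}(i) applies. We may assume that $\eps$ is small. Throughout, $w$ is a weighting supposed to violate (S), and $Y$ is its value at a uniform vertex.

\smallskip
(a) Let $D(S):=f(\min S/n)+\gamma/2$, so that (P) holds. Put $F(x):=w(\lceil xn\rceil)$. Let $\Sigma$ be a sum of $r$ independent copies of $Y$, and let $Q(y):=\max\{z:\PP(\Sigma\ge z)\ge y\}$. The constant tuples show that $-tF(x)\le Q(rx/t)$ for $0<x\le t/k$. Therefore
\[
-\int_0^{t/k}F\le\frac1r\int_0^{r/k}Q\le\int_{t/k}^1F .
\]
For the last inequality, note that $\int_0^{r/k}Q$ is the integral of $\Sigma$ over an event of probability $r/k$, on which each summand has integral at most $\int_{t/k}^1F$. So $\int_0^1F\ge0$, a contradiction. If $t\ge k/2$, then $\min\{rx/t,r/k\}\le\min\{x,1/2\}\le\pi(x)$, so $f=\pi$.

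\smallskip
(b) Define $D$ as in (a). The variable $X:=(Y-w(1))/|w(1)|$ is non-negative and has mean less than $1$. For $S=(1,\dots,1)$, the event in (S) says that $r$ copies of $X$ sum to at least $k$. By Theorem~\ref{thm:feige} its probability is at most $\theta<D(S)$, a contradiction.

\smallskip
(c) Let $D(S):=\theta-c$ if $\min S\le(1-1/k-\eps/2)n$, and $D(S):=\theta+\gamma/2$ otherwise. Condition (P) holds if $c<\theta-1/2$. Suppose that for each $c=1/j$ there are $n$ and $\gamma$ for which (S) fails. Define $X_j$ as in (b), and let $u_j$ be its value at the first vertex $i>(1-1/k-\eps/2)n$. Then $\PP(X_j\ge u_j)\ge1/k+\eps/2$. The tuples $(1,\dots,1)$ and $(i,\dots,i)$ give
\[
\PP(\Sigma_j\ge k)\ge\theta-1/j\qquad\text{and}\qquad\PP(\Sigma_j\ge k-tu_j)>\theta .
\]
This contradicts Lemma~\ref{lem:stab}(ii).

\smallskip
(d) Let $D(i):=2\theta-1+\eps$ for $i\le cn$, and $D(i):=\theta+\gamma/2$ otherwise. At the end we halve $c$ to allow for the shift. Since $\theta>1/2$ and $\pi(x)\le kx$, condition (P) holds for small $c$. Suppose again that (S) fails for a sequence of values $c\to0$.

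Put $b:=w(\lfloor cn\rfloor+1)$, $\delta:=b-w(1)$ and $V:=\max\{Y-b,0\}$. Then $\EE V<c\delta-b$. A sum of $r$ copies of $V$ is at least $-kb$ with probability greater than $\theta$. It is at least $\delta-kb$ with probability at least $2\theta-1+\eps$. Markov's inequality gives $\eps(\delta-kb)<r(c\delta-b)$. Hence $b<0$ and $\sigma:=\delta/|b|$ is bounded. The variable $X:=V/|b|$, and the sum $\Sigma$ of $r$ copies of it, satisfy
\[
\EE X\le1+c\sigma,\qquad\PP(\Sigma\ge k)>\theta,\qquad\PP(\Sigma\ge k+\sigma)\ge2\theta-1+\eps .
\]

By Lemma~\ref{lem:stab}(i), the probability that two or more summands exceed $1$ tends to $2\theta-1$. So with probability at least $\eps/2$, we have $\Sigma\ge k+\sigma$ and exactly one summand exceeds $1$. Then either that summand is at least $k+\sigma/2$, or another lies in $[\sigma/(2k),1]$. It follows that
\[
\PP(X\ge k+\sigma/2)\ge\frac{\eps}{4k}\qquad\text{or}\qquad\PP\Bigl(\frac{\sigma}{2k}\le X\le1\Bigr)\ge\frac{\eps}{4k}.
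\]
In the first case $\EE\min\{X,k\}\le1$ for small $c$, and Theorem~\ref{thm:feige} gives $\PP(\Sigma\ge k)\le\theta$. In the second case $\PP(X\ge\sigma/(2k))\ge1/k+\eps/(5k)$ for small $c$, and Lemma~\ref{lem:stab}(ii) with $u=\sigma/(2k)$ gives the same bound. Both are contradictions.
\end{proof}

\section{Concluding discussion and remarks}\label{sec:remarks}

\subsection{Explicit vertex degree sequences}
Theorem~\ref{thm:pm} reduces the perfect matching problem for degree sequences to condition (S), a question about one real random variable. For $t=k-1$ this is a linear programme. For smaller $t$ we do not know a closed form. In particular, it would be interesting to interpolate optimally between parts (c) and (d) of Theorem~\ref{thm:explicit}.

\subsection{Other conditions for tight Hamilton cycles}
Condition (C) is sufficient for all codegree arrays. We have proved it necessary only for codegree sequences, for arrays with no critical tuple, and in the setting of Corollary~\ref{cor:three}. Sch\"ulke's problem for arbitrary matrices remains open, as does his question about vertex degree sequences.

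Vertex degrees behave differently from codegrees here. Split $n-1$ vertices into six equal parts, and take the triples that lie within one part or meet three parts. Add a vertex $v$ that forms an edge with each pair inside a part. A tight cycle through $v$ stays within one part, so there is no tight Hamilton cycle. However, $v$ has normalised degree about $1/6$, and all other vertices have normalised degree about $7/12>5/9$. So a vertex degree sequence that forces a tight Hamilton cycle and never exceeds $5/9+o(1)$ cannot start near zero.

\subsection{Exact results}
The two halves of Theorems~\ref{thm:pm} and \ref{thm:hc} differ by the error terms involving $\gamma$. It is natural to ask whether, for codegrees, these errors can be reduced to constants depending only on $k$.

\end{document}
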